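\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stable Rigidity of Affine Surfaces]{Stable Rigidity of Affine Surfaces \\ and of Rings Defined by Trinomial Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We give criteria for a polynomial ring over an affine domain $A$ to carry a locally nilpotent derivation which does not vanish on $A$. With them we determine the stably rigid rings among (1) all complex affine domains of dimension two, thereby proving the converse of the Iitaka--Fujita cancellation theorem for surfaces, and (2) the rings defined by trinomial relations. In particular, the rigid UFD $\C[x,y,z]/(x^2+y^3+z^5)$ is not stably rigid.
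\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an affine domain over $\C$, and let $X=\Spec A$. We study two ways in which $A$ may be singled out inside its polynomial extensions.
\begin{itemize}
\item [(i)] $A$ is {\bf strongly invariant}: for every $n$, an equality of polynomial rings $A[t_1,\hdots ,t_n]=A'[t_1',\hdots ,t_n']$ forces $A=A'$.
\item [(ii)] $A$ is {\bf stably rigid}: for every $n$, each locally nilpotent derivation of $A[t_1,\hdots ,t_n]$ vanishes on $A$.
\end{itemize}
The two properties are equivalent ({\it Lemma\,\ref{equivalent}}), and the problem is to decide which rings have them.

Property (i) was introduced in 1972 by Abhyankar, Eakin and Heinzer \cite{AEH}, who showed that in dimension one it fails only for the polynomial ring. In 1977, Iitaka and Fujita \cite{IF} proved that it holds whenever the smooth locus of $X$ has logarithmic Kodaira dimension $\bar\kappa (X_{\reg})\ge 0$. We prove the converse in dimension two, with no restriction on the singularities: $A$ is strongly invariant if and only if $\bar\kappa (X_{\reg})\ge 0$, and otherwise (ii) already fails for $n=3$ ({\it Theorem\,\ref{surfaces}}).

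Property (ii) strengthens rigidity, which is its case $n=0$. Crachiola and Makar-Limanov \cite{CML} showed that the case $n=0$ implies the case $n=1$, and Dubouloz \cite{Dubouloz} found smooth rigid surfaces for which the case $n=2$ fails. A basic test family consists of the Pham--Brieskorn rings:
\[
B_{a,b,c}=\C[x,y,z]/(x^a+y^b+z^c)
\]
Such a ring is rigid exactly when $a,b,c\ge 2$ and at most one exponent equals $2$ (\cite{KZ}, Lemma\,4; see the survey \cite{Chitayat}). Freudenburg and Moser-Jauslin \cite{FMJ} showed that it is stably rigid if $\frac1a+\frac1b+\frac1c\le 1$. This leaves the three rigid rings $B_{2,3,3}$, $B_{2,3,4}$ and $B_{2,3,5}$, whose stable rigidity has, to our knowledge, remained open. We show that none of them is stably rigid. In fact, $(\A^d/\Gamma)\times\A^{d+1}$ is flexible for every finite group $\Gamma\subset\GL_d(\C)$ ({\it Theorem\,\ref{quotients}}).

The method has a parallel in the work of Daigle, Freudenburg and Nagamine \cite{DFN} on Samuel's criteria for unique factorization. They present a ring as an extension $R[X]/(aX-b)$ or $R[Z]/(Z^c-F)$, and invert one element so that it becomes isomorphic to a simpler ring, either by eliminating a variable or by rescaling homogeneous elements with powers of a unit. They then carry the class group back. Here we carry back a derivation instead. The counterpart of the equation $aX=b$ is a vector equation $\sum_it_i\xi_i=w$, where the $\xi_i$ are vector fields on $X$. Eliminating $w$ gives a localization of $A[t_0,\hdots ,t_d]$. Solving for the $t_i$ gives the cylinder over an open subset of the tangent bundle, and for a quotient of affine space that bundle carries the flow along straight lines. Two older ideas enter: Jouanolou's use of a linear equation to replace an open set by an affine variety \cite{Jouanolou}, and Danielewski's comparison of two affine bundles over one base \cite{Danielewski}.

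{\it Section\,\ref{prelim}} collects the results we quote, and {\it Section\,\ref{criteria}} proves the criteria. {\it Section\,\ref{app-one}} treats surfaces and rings of invariants, and shows that $B_{2,3,5}$ is the only rigid affine UFD of dimension two which is not stably rigid. {\it Section\,\ref{app-two}} decides stable rigidity, in every dimension, for rings defined by trinomial relations. {\it Section\,\ref{example}} describes a derivation for $x^2+y^3+z^5$ which is defined over $\Q$.


\section{Preliminaries}\label{prelim}

Except in {\it Section\,\ref{example}}, the ground field is $\C$. An {\bf affine domain} is a finitely generated $\C$-algebra which is a domain, and varieties are irreducible and reduced. For a variety $X$, we write $\Oo (X)$ for its ring of regular functions, $\C(X)$ for its function field and $X_{\reg}$ for its smooth locus. The empty set has infinite codimension. The polynomial ring in $n$ variables over $A$ is denoted by $A^{[n]}$.

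\subsection{Locally Nilpotent Derivations}
Let $B$ be an affine domain. The {\bf Makar-Limanov invariant} $\ML (B)$ is the intersection of the kernels of the locally nilpotent derivations of $B$, and $B$ is {\bf rigid} if $\ML (B)=B$. For every affine domain $A$ we have
\[
\ML (A^{[n+1]})\subset\ML (A^{[n]})\subset A
\]
and $A$ is stably rigid if and only if $\ML (A^{[n]})=A$ for all $n$.

A point of $\Spec B$ is {\bf flexible} if its tangent space is spanned by the values of locally nilpotent derivations of $B$. The variety $\Spec B$ is flexible if all its smooth points are. In dimension at least two, the automorphism group of a flexible variety is $m$-transitive on the smooth locus for every $m$ \cite{AFKKZ}.

The following facts are standard; see \cite{Freudenburg}, Chapter 1.

\begin{lemma}\label{LND} Let $B$ be an affine domain.
\begin{itemize}
\item [{\bf (a)}] If $f\in B\setminus\{ 0\}$ and $\delta$ is a locally nilpotent derivation of $B_f$, then $\delta f=0$, and $f^N\delta$ restricts to a locally nilpotent derivation of $B$ for $N\gg 0$.
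\item [{\bf (b)}] If $D$ is a locally nilpotent derivation of $B$, then every nonzero ideal stable under $D$ contains a nonzero element of $\ker D$.
\item [{\bf (c)}] If moreover $D\ne 0$, then the localization of $B$ at $\ker D\setminus\{ 0\}$ is a polynomial ring $L[s]$ over the fraction field $L$ of $\ker D$, and $B\cap L=\ker D$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{equivalent} An affine domain $A$ is stably rigid if and only if it is strongly invariant.
\end{lemma}

\begin{proof} Suppose that $A$ is stably rigid and $A[t_1,\hdots ,t_n]=A'[t_1',\hdots ,t_n']$. The units of this ring lie in $A'$, so $\C\subset A'$. The derivations $\partial/\partial t_i'$ vanish on $A$, so $A\subset A'$. These two rings have the same transcendence degree, and $A$ is algebraically closed in $A^{[n]}$. Hence $A=A'$.

Conversely, a locally nilpotent derivation $D$ of $B=A^{[n]}$ defines an automorphism $\sigma =\exp (sD)$ of $B[s]=A^{[n+1]}$. If $A$ is strongly invariant, then $\sigma (A)=A$. Since $Da$ is the coefficient of $s$ in $\sigma (a)$, we get $Da=0$ for all $a\in A$.
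\end{proof}

\subsection{The Theorem of Iitaka and Fujita}

\begin{theorem}\label{IF} {\rm (\cite{IF})} Let $U$ be a smooth variety with $\bar\kappa (U)\ge 0$. Then every automorphism of $U\times\A^n$ lies over an automorphism of $U$.
\end{theorem}

\begin{corollary}\label{IF-cor} If $X=\Spec A$ is an affine variety with $\bar\kappa (X_{\reg})\ge 0$, then $A$ is stably rigid.
\end{corollary}

\begin{proof} With $D$ and $\sigma$ as in the preceding proof, $\sigma$ preserves the smooth locus $X_{\reg}\times\A^{n+1}$. By {\it Theorem\,\ref{IF}}, $\sigma (a)$ does not involve $s$ when $a\in A$. So $Da=0$.
\end{proof}

\subsection{The Theorem of Miyanishi and Tsunoda}
A {\bf cylinder} in a variety is a nonempty open subset isomorphic to $Z\times\A^1$ for some variety $Z$. After shrinking, $Z$ may be taken to be affine.

\begin{theorem}\label{MT} {\rm (\cite{MT1,MT2}; see also \cite{Miyanishi})}
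Let $S$ be a smooth surface with $\bar\kappa (S)=-\infty$. Assume that $S$ has a smooth projective completion whose boundary is a simple normal crossing divisor with intersection matrix that is not negative definite. Then one of the following holds.
\begin{itemize}
\item [{\bf (a)}] $S$ contains a cylinder.
\item [{\bf (b)}] Some open subset of $S$ admits a proper birational morphism onto the complement of a finite set in $(\A^2\setminus\{ 0\})/\Gamma$, where $\Gamma\subset\GL_2(\C)$ is a finite group acting freely on $\A^2\setminus\{ 0\}$.
\end{itemize}
\end{theorem}

In the references, the quotients which occur in (b) are called Platonic $\A^1_*$-fiber spaces.

\subsection{Finite Groups}
Part (a) of the next theorem follows from the theorem of Chevalley, Shephard and Todd; see \cite{Prill} and \cite{Benson}. Part (b) is due to Klein \cite{Klein}.

\begin{theorem}\label{classical} Let $V$ be a vector space of finite dimension.
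\begin{itemize}
\item [{\bf (a)}] Every quotient of $V$ by a finite linear group is isomorphic to $V/\Gamma$ for a finite group $\Gamma\subset\GL (V)$ without pseudo-reflections. For such a group, the set $V^0$ of points with trivial stabilizer has complement of codimension at least two, $(V/\Gamma)_{\reg}=V^0/\Gamma$, and the divisor class group of $V/\Gamma$ is ${\rm Hom}(\Gamma ,\C^*)$.
\item [{\bf (b)}] Let $\dim V=2$. If $a,b,c\ge 2$ and $\frac1a+\frac1b+\frac1c>1$, then $B_{a,b,c}\cong\Oo (V)^{\Gamma}$ for a finite group $\Gamma\subset\SL (V)$, in such a way that $x,y,z$ become homogeneous forms. For $(2,3,5)$, $\Gamma$ is the binary icosahedral group, which is up to conjugacy the only nontrivial perfect finite subgroup of $\GL (V)$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lift} Let $\dim V=2$, let $\Gamma\subset\SL (V)$ be finite, and let $\pi :V\to V/\Gamma$ be the quotient map. If an automorphism $\sigma$ of $V/\Gamma$ preserves the grading of $\Oo (V)^{\Gamma}$, then $\sigma\pi =\pi\gamma$ for some $\gamma\in\GL (V)$.
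\end{lemma}

\begin{proof} The group $\Gamma$ acts freely on the simply connected variety $V\setminus\{ 0\}$, and $\sigma$ fixes $\pi (0)$. So $\sigma$ lifts to an automorphism $\gamma$ of $V\setminus\{ 0\}$, which extends to $V$. For $\lambda\in\C^*$, the map $v\mapsto\lambda^{-1}\gamma (\lambda v)$ is another lift. There are only finitely many lifts and $\C^*$ is connected, so this map equals $\gamma$. Therefore, $\gamma$ is linear.
\end{proof}

\begin{lemma}\label{covariants} Let a finite group $\Gamma$ act on an affine variety $Y$, and linearly on a vector space $V$ of finite dimension. There exist equivariant morphisms $\eta_1,\hdots ,\eta_r:Y\to V$ whose values span $V$ at every point with trivial stabilizer.
\end{lemma}

\begin{proof} Take generators $\eta_j$ of the finitely generated $\Oo (Y)^{\Gamma}$-module $(\Oo (Y)\otimes V)^{\Gamma}$. Let $y\in Y$ have trivial stabilizer and let $v\in V$. Choose $g\in\Oo (Y)$ equal to $1$ at $y$ and to $0$ at the other points of $\Gamma y$. Then $p\mapsto\sum_{\gamma}g(\gamma^{-1}p)\,\gamma v$ is equivariant and sends $y$ to $v$. So $v$ lies in the span of the $\eta_j(y)$.
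\end{proof}

\subsection{General Position}

\begin{lemma}\label{general} Let $Y$ be a variety, let $\dim V=d\ge 1$, and let $W$ be a finite-dimensional vector space of morphisms $Y\to V$ such that evaluation $W\to V$ is surjective at each point. For general $(\xi_0,\hdots ,\xi_d)\in W^{d+1}$, the points at which $\xi_0,\hdots ,\xi_d$ fail to span $V$ form a closed set of codimension at least two in $Y$.
\end{lemma}

\begin{proof} The $d\times (d+1)$ matrices of rank less than $d$ have codimension two. So the pairs $(y,\xi )\in Y\times W^{d+1}$ for which $\xi (y)$ does not span $V$ form a closed set of codimension two in each fiber over $Y$. This closed set has dimension at most $\dim Y+\dim W^{d+1}-2$. Its general fiber over $W^{d+1}$ is therefore empty or of dimension at most $\dim Y-2$.
\end{proof}


\section{Criteria for the Existence of Derivations}\label{criteria}

\subsection{First Criterion}
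We begin with an equivariant, vector-valued form of the extension $R[X]/(aX-b)$.

\begin{theorem}\label{First-Criterion}
Let a finite group $\Gamma$ act on an affine variety $P=\Spec R$, and linearly on a vector space $V$ of dimension $d\ge 1$. Let $\xi_0,\hdots ,\xi_d,w:P\to V$ be equivariant morphisms such that $\xi_0,\hdots ,\xi_d$ span $V$ at every point. Define
\[
R'=R[t_0,\hdots ,t_d]/(t_0\xi_0+\cdots +t_d\xi_d-w)
\]
where the ideal is generated by the $d$ coordinates of the vector shown, and $\Gamma$ fixes each $t_i$. Let $\delta$ be a locally nilpotent derivation of $R$ commuting with $\Gamma$.
\begin{itemize}
\item [{\bf (a)}] $R'=R^{[1]}$, and $\delta$ extends to a locally nilpotent derivation $\delta'$ of $R'$ commuting with $\Gamma$.
\item [{\bf (b)}] If $B$ is an affine domain and $B_f=(R')^{\Gamma}$ for some $f\in B$, then $f^N\delta'$ restricts to a locally nilpotent derivation of $B$ for $N\gg 0$.
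\end{itemize}
\end{theorem}

\begin{proof} Fix a basis of $V$, and let $\Xi$ be the $d\times (d+1)$ matrix over $R$ with columns $\xi_i$. Let $\Delta_i$ be $(-1)^i$ times the minor of $\Xi$ obtained by omitting $\xi_i$. The $\Delta_i$ have no common zero on $P$, so $\sum_ic_i\Delta_i=1$ for some $c_i\in R$. Since $\Delta_i(\gamma p)=\det (\gamma )\Delta_i(p)$ for $\gamma\in\Gamma$ and $p\in P$, this identity persists when each $c_i$ is replaced by the function:
\begin{equation}\label{average}
p\mapsto\frac{1}{|\Gamma |}\sum_{\gamma\in\Gamma}\det (\gamma )\,c_i(\gamma p)
\end{equation}
After this replacement, $c_i(\gamma p)=\det (\gamma )^{-1}c_i(p)$. So $\Gamma$ multiplies $u=\sum_ic_it_i$ by scalars.

Placing the row $(c_0,\hdots ,c_d)$ on top of $\Xi$ gives a matrix of determinant $1$. It follows that $u$ and the $d$ coordinates of $\sum_it_i\xi_i-w$ form a system of variables of $R[t_0,\hdots ,t_d]$ over $R$. Thus $R'=R[u]=R^{[1]}$. The extension $\delta'$ of $\delta$ with $\delta'u=0$ is locally nilpotent and commutes with $\Gamma$, which proves (a). Since $\delta'$ restricts to $(R')^{\Gamma}$, part (b) follows from {\it Lemma\,\ref{LND}(a)}.
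\end{proof}

\subsection{Second Criterion}
Let $X=\Spec A$ be an affine variety. We say that $X$ satisfies {\bf condition} $\mathcal{Q}$ with respect to $(\Gamma ,Z,V,V^0)$ if the following hold.
\begin{itemize}
\item [$\mathcal{Q}$(i):] $\Gamma$ is a finite group acting on an affine variety $Z$, and linearly on a vector space $V$ of dimension $d\ge 1$.
\smallskip
\item [$\mathcal{Q}$(ii):] $V^0\subset V$ is a $\Gamma$-stable open set whose complement has codimension at least two, and $\Gamma$ acts freely on $Z\times V^0$.
\smallskip
\item [$\mathcal{Q}$(iii):] $U=(Z\times V^0)/\Gamma$ is an open subset of $X$.
\end{itemize}
In this case we regard $A$ and $\C(Z)$ as subrings of $\C(Z\times V)$. Note that $X$ need not be normal, and $U$ need not be affine.

\begin{theorem}\label{Second-Criterion}
Assume that $X=\Spec A$ satisfies condition $\mathcal{Q}$, and let $B=A[t_0,\hdots ,t_d]=A^{[d+1]}$.
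\begin{itemize}
\item [{\bf (a)}] There is a locally nilpotent derivation $D$ of $B$ such that $A\cap\ker D=A\cap\C(Z)$. In particular, $\ML (B)\subset A\cap\C(Z)\ne A$.
\item [{\bf (b)}] If $Z$ is a point, then every point of $U\times\A^{d+1}$ is a flexible point of $\Spec B$.
\end{itemize}
\end{theorem}

\begin{proof} Set $Y=Z\times V$ and $Y^0=Z\times V^0$. Let $I\subset A$ be the ideal of $X\setminus U$, and fix a nonzero homogeneous invariant $\varphi\in\Oo (V)^{\Gamma}$ of positive degree. We construct data as in {\it Theorem\,\ref{First-Criterion}} for which $(R')^{\Gamma}$ is a localization of $B$.

\smallskip
{\it Step 1: The vectors $\xi_i$.}
Let $\eta_1,\hdots ,\eta_r:Y\to V$ be given by {\it Lemma\,\ref{covariants}}. The coefficients of $\varphi (s_1\eta_1+\cdots +s_r\eta_r)$, as a polynomial in $s_1,\hdots ,s_r$, are invariant functions on $Y$, hence regular functions on $U$. If $c\in\Oo (U)$ and $0\ne a\in I$, then $c\in A_a$. As $I$ is finitely generated, there is $\nu\ge 1$ such that $I^{\nu}c\subset I$ for each of these coefficients $c$.

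Let $W$ be the span of the products $a\eta_j$, where $a$ runs through a finite set of generators of $I^{\nu}$. Its elements are equivariant morphisms $Y^0\to V$. Their values span $V$ at each point, because $I^{\nu}$ has no zero on $U$. Choose $\xi_0,\hdots ,\xi_d\in W$ as in {\it Lemma\,\ref{general}}, and let $\Sigma$ be the complement in $Y$ of the set of points of $Y^0$ at which they span $V$. Then $\Sigma$ is closed and $\Gamma$-stable, of codimension at least two. For $(y,t)\in Y^0\times\A^{d+1}$, put:
\[
\xi (y,t)=\sum_it_i\xi_i(y)\quad {\rm and}\quad e(y,t)=\varphi (\xi (y,t))
\]
We have $\xi =\sum_js_j\eta_j$ with $s_j\in I^{\nu}B$. Since $\varphi$ is homogeneous of positive degree, the choice of $\nu$ gives:
\begin{equation}\label{e-in-I}
e\in IB
\end{equation}

\smallskip
{\it Step 2: The flow.}
The additive group acts on $Y\times V=Z\times V\times V$ by
\[
s\cdot (z,v,w)=(z,v+sw,w)
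\]
and this action commutes with the diagonal action of $\Gamma$. Let $\delta =\sum_jw_j\,\partial/\partial v_j$ be the corresponding locally nilpotent derivation. We claim that there exists $h\in\Oo (Y\times V)$ such that:
\begin{equation}\label{h}
h\ne 0\, ,\quad h\ \text{is $\Gamma$-invariant}\, ,\quad \delta h=0\, ,\quad h\ \text{vanishes on}\ \Sigma\times V
\end{equation}
The orbits which meet $\Sigma\times V$ fill the image of $\A^1\times\Sigma\times V$, whose closure has codimension at least one. The ideal of this closure is nonzero and stable under $\delta$. By {\it Lemma\,\ref{LND}(b)}, it contains a nonzero element of $\ker\delta$. The product of the $\Gamma$-translates of this element satisfies (\ref{h}).

\smallskip
{\it Step 3: The localization.}
Let $h$ be any function satisfying (\ref{h}), and let $P=\Spec R$ be the principal open subset of $Y\times V$ where $h(y,w)\varphi (w)\ne 0$. Then $\Gamma$ acts on $P$, and $\delta$ is a locally nilpotent derivation of $R$. Since $P\subset (Y\setminus\Sigma )\times V$, the $\xi_i$ are defined on $P$ and span $V$ at each of its points. So {\it Theorem\,\ref{First-Criterion}} applies, with $w:P\to V$ the last projection. Let $R'$ and $\delta'$ be as in that theorem.

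The equations of $\Spec R'$ say that $w=\xi (y,t)$. Eliminating $w$ therefore identifies $\Spec R'$, equivariantly, with the open subset of $Y^0\times\A^{d+1}$ on which $eh'\ne 0$, where:
\[
h'(y,t)=h(y,\xi (y,t))
\]
Both $e$ and $h'$ are $\Gamma$-invariant. So they are regular functions on $U\times\A^{d+1}$, and $\Spec (R')^{\Gamma}$ is the open subset of $U\times\A^{d+1}$ where $eh'\ne 0$. By (\ref{e-in-I}), $\Spec B_e$ is contained in $U\times\A^{d+1}$. Hence $e^lh'\in B$ for some $l\ge 0$, and for $f=e^{l+1}h'$ we obtain:
\[
(R')^{\Gamma}=B_f
\]
By {\it Theorem\,\ref{First-Criterion}(b)}, $D=f^N\delta'$ is a locally nilpotent derivation of $B$ for some $N$.

Let $a\in A$. Then $a\in R$ and:
\begin{equation}\label{Da}
Da=f^N\delta a=f^N\sum_jw_j\frac{\partial a}{\partial v_j}\,\, ,\quad {\rm where}\,\, w=\xi (y,t)\,\, {\rm on}\,\, \Spec R'
\end{equation}
Since $R\subset R'$, we have $Da=0$ if and only if $\partial a/\partial v_j=0$ for all $j$, that is, if and only if $a\in\C(Z)$. Finally, $A\not\subset\C(Z)$ because $\dim X=\dim Z+d$. This proves (a).

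\smallskip
{\it Step 4: Flexibility.}
Assume that $Z$ is a point, so that $Y=V$. Let $v_0\in V^0$ have image $x_0\in U$. In Step 1 we may also require the $\xi_i$ to span $V$ at $v_0$, since this is a nonempty open condition on $W^{d+1}$. Then $\Sigma$ does not meet $\Gamma v_0$.

We show that $h$ in (\ref{h}) can be chosen so that the polynomial $h(v_0,\cdot )$ is nonzero. If $\Sigma =\varnothing$, take $h=1$. Otherwise, choose $g_1\in\Oo (V)$ vanishing on $\Sigma$ and at no point of $\Gamma v_0$. As $\Sigma$ has codimension at least two, prime avoidance gives $g_2\in\Oo (V)$ vanishing on $\Sigma$ and having no factor in common with $g_1$. Form the resultant:
\[
h_0(v,w)={\rm Res}_s\big( g_1(v+sw),\, g_2(v+sw)\big)
\]
It vanishes on $\Sigma\times V$, and $\delta h_0=0$ because resultants are unchanged by translations of $s$. Let $v_1\in\Gamma v_0$. The set $g_1=g_2=0$ has codimension at least two and does not contain $v_1$, so a general line through $v_1$ misses it. Moreover, the leading coefficient in $s$ of $g_i(v+sw)$ is the top form of $g_i$ evaluated at $w$, which is nonzero for general $w$. Hence $h_0(v_1,\cdot )\ne 0$, and $h(v,w)=\prod_{\gamma}h_0(\gamma v,\gamma w)$ is as required.

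The linear map $t\mapsto\xi (v_0,t)$ is onto $V$, so with this $h$ the polynomial $f(x_0,\cdot )$ is nonzero. The quotient map is \'etale at $v_0$ and identifies $V$ with the tangent space $T_{x_0}X$. By (\ref{Da}), the value of $D$ at $(x_0,\tau )$ projects to $f(x_0,\tau )^N\xi (v_0,\tau )\in T_{x_0}X$, and these vectors span $T_{x_0}X$ as $\tau$ varies. Now fix $\tau_0\in\A^{d+1}$. The conjugates of $D$ by translations of $\A^{d+1}$ are locally nilpotent, and their values at $(x_0,\tau_0)$ project to the same set of vectors. Together with the $\partial/\partial t_i$, they span the tangent space at $(x_0,\tau_0)$. This proves (b).
\end{proof}

\subsection{Third Criterion}
It is well known that $A$ fails to be rigid if and only if some principal open subset of $\Spec A$ is a cylinder. After two variables are adjoined, any cylinder will do.

\begin{corollary}\label{Third-Criterion} If the affine variety $\Spec A$ contains a cylinder, then $\ML (A^{[2]})\ne A$.
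\end{corollary}

\begin{proof} Apply {\it Theorem\,\ref{Second-Criterion}(a)} with $\Gamma$ trivial and $V^0=V=\A^1$.
\end{proof}

\begin{example} Let $A$ be the homogeneous coordinate ring of a smooth cubic surface, for instance $\C[x_0,\hdots ,x_3]/(x_0^3+\cdots +x_3^3)$. Cheltsov, Park and Won \cite{CPW} proved that $A$ is rigid. The surface contains an open subset $\A^2$, over which the punctured cone is $\A^2\times\C^*$. So $\ML (A^{[2]})\ne A$, whereas $\ML (A^{[1]})=A$ by \cite{CML}.
\end{example}


\section{Application I: Affine Surfaces and Rings of Invariants}\label{app-one}

\subsection{Affine Domains of Dimension Two}

\begin{lemma}\label{charts} Let $X$ be an affine surface with $\bar\kappa (X_{\reg})=-\infty$. Then $X$ contains either a cylinder or an open subset $V^0/\Gamma$, where $V^0$ is the complement of a finite set in $V=\C^2$ and $\Gamma\subset\GL (V)$ is a finite group acting freely on $V^0$.
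\end{lemma}

\begin{proof} Embed $X$ in an affine space and let $\overline{X}$ be its projective closure. Choose a smooth projective completion of $X_{\reg}$, with simple normal crossing boundary, which maps to $\overline{X}$. The pullback of the hyperplane at infinity is supported on the boundary and has positive self-intersection. So {\it Theorem\,\ref{MT}} applies to $X_{\reg}$. In case (b) of that theorem, the proper birational morphism has finite fibers, since $X$ contains no complete curve. Its target is smooth, so it is an isomorphism.
\end{proof}

\begin{theorem}\label{surfaces} Let $A$ be an affine domain of dimension two, and let $X=\Spec A$. The following are equivalent.
\begin{itemize}
\item [{\bf (a)}] $A$ is strongly invariant.
\item [{\bf (b)}] $A$ is stably rigid.
\item [{\bf (c)}] $\ML (A^{[3]})=A$.
\item [{\bf (d)}] $\bar\kappa (X_{\reg})\ge 0$.
\end{itemize}
\end{theorem}

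\begin{proof} By {\it Lemma\,\ref{equivalent}}, (a) is equivalent to (b). By {\it Corollary\,\ref{IF-cor}}, (d) implies (b), and clearly (b) implies (c).

Suppose that (d) fails, and apply {\it Lemma\,\ref{charts}}. If $X$ contains a cylinder, then $\ML (A^{[3]})\subset\ML (A^{[2]})\ne A$ by {\it Corollary\,\ref{Third-Criterion}}. Otherwise, $X$ satisfies condition $\mathcal{Q}$ with $Z$ a point and $d=2$, and {\it Theorem\,\ref{Second-Criterion}(a)} gives $\ML (A^{[3]})=\C$. In both cases, (c) fails.
\end{proof}

\begin{remark} In (c), the number $3$ cannot be replaced by $1$, by \cite{CML} and {\it Corollary\,\ref{UFD}} below. We do not know whether it can be replaced by $2$. In particular, $\ML (B_{2,3,5}^{[2]})$ is not determined here.
\end{remark}

\subsection{Quotients by Finite Groups}

\begin{theorem}\label{quotients} Let $\Gamma\subset\GL_d(\C)$ be a finite group, $d\ge 1$, and let $A=\Oo (\A^d)^{\Gamma}$. Then $\Spec A^{[d+1]}$ is flexible and $\ML (A^{[d+1]})=\C$.
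\end{theorem}

\begin{proof} By {\it Theorem\,\ref{classical}(a)}, $X=\Spec A$ satisfies condition $\mathcal{Q}$ with $Z$ a point and $U=X_{\reg}$. Both assertions follow from {\it Theorem\,\ref{Second-Criterion}}.
\end{proof}

\begin{corollary}\label{UFD} Up to isomorphism, $B_{2,3,5}$ is the only affine UFD of dimension two which is rigid but not stably rigid.
\end{corollary}

\begin{proof} The ring $B_{2,3,5}$ is a UFD by {\it Theorem\,\ref{classical}} (or by the Third Criterion of \cite{DFN}), and it is rigid by \cite{KZ}. It is not stably rigid, by {\it Theorem\,\ref{quotients}}.

Let $A$ be any such UFD, and let $X=\Spec A$. By {\it Theorem\,\ref{surfaces}}, {\it Lemma\,\ref{charts}} applies to $X$. Every affine open subset of $X$ is principal, since its complement has pure codimension one and $A$ is a UFD. A cylinder would therefore give a nonzero locally nilpotent derivation of $A$, by {\it Lemma\,\ref{LND}(a)}. So $X$ contains an open subset $U=V^0/\Gamma$ as in {\it Lemma\,\ref{charts}}.

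The units of $\Oo (U)=\Oo (V)^{\Gamma}$ are constant. An irreducible curve in $X\setminus U$ would be the zero set of a prime element of $A$, which would be a nonconstant unit on $U$. So $X\setminus U$ is finite, and $A=\Oo (V)^{\Gamma}$ by normality. The group $\Gamma$ has no pseudo-reflections, and it is nontrivial because $A$ is rigid. By {\it Theorem\,\ref{classical}}, $\Gamma$ is perfect and $A\cong B_{2,3,5}$.
\end{proof}


\section{Application II: Rings Defined by Trinomial Relations}\label{app-two}

Fix the following data.
\begin{itemize}
\item [(D.1)] An integer $r\ge 2$ and variables $x_{ij}$, where $0\le i\le r$, $1\le j\le n_i$ and $n_i\ge 1$. Their total number is $n$.
\item [(D.2)] Positive integers $\beta_{ij}$. We put $M_i=\prod_jx_{ij}^{\beta_{ij}}$ and $m_i=\min_j\beta_{ij}$.
\item [(D.3)] Pairwise different constants $\lambda_2,\hdots ,\lambda_r\in\C^*$.
\end{itemize}
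The ring
\[
B=\C[x_{ij}]/(M_0+\lambda_iM_1+M_i)_{2\le i\le r}
\]
is an affine domain of dimension $n-r+1$ \cite{HH}. It is a UFD if the numbers $\gcd_j\beta_{ij}$ are pairwise relatively prime (\cite{DFN}, Theorem\,5.1), but we do not assume this. Each $x_{ij}$ is nonzero in $B$, since $\Spec B$ has points with all coordinates nonzero.

Arzhantsev determined the rigid factorial hypersurfaces in this family \cite{Arzhantsev1}. For hypersurfaces, the numerical condition below also appears in his study of polynomial curves \cite{Arzhantsev2}. Its sufficiency is proved by the usual Mason--Stothers argument, as in \cite{FMJ}; the new part is its necessity.

\begin{theorem}\label{trinomial} The ring $B$ is stably rigid if and only if:
\begin{equation}\label{inequality}
\sum_{i=0}^r\Big( 1-\frac{1}{m_i}\Big) \ge 2
\end{equation}
If this inequality fails, then $\ML (B^{[3]})\ne B$.
\end{theorem}

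\begin{proof} The relations say that $(M_0,\hdots ,M_r)$ lies in a fixed plane of $\C^{r+1}$, on which any two coordinates are linearly independent.

Assume (\ref{inequality}), and let $D$ be a nonzero locally nilpotent derivation of $B^{[q]}$ for some $q$. Let $L[s]$ be the localization of $B^{[q]}$ given by {\it Lemma\,\ref{LND}(c)}. The ring $B/(M_0,M_1)=\C[x_{ij}]/(M_0,\hdots ,M_r)$ has dimension $n-r-1$, so $(M_0,M_1)$ has height two in $B^{[q]}$. It therefore generates the unit ideal of $L[s]$, and the $M_i$ are pairwise coprime polynomials in $s$.

Let $\ell$ and $\ell'$ be the largest and the smallest of their degrees. All of the $M_i$, with at most one exception, have degree $\ell$. Suppose that $\ell >0$. Then the Wronskian $\omega =M_0M_1'-M_0'M_1$ is nonzero. Up to a nonzero constant, it is the Wronskian of any two of the $M_i$, so:
\[
\deg\omega\le\ell +\ell'-1
\]
On the other hand, a root of $M_i$ in an algebraic closure of $L$ has multiplicity $\mu\ge m_i$. It is a root of $\omega$ of multiplicity at least $\mu -1\ge\mu (1-1/m_i)$. Hence:
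\[
\deg\omega\ge\sum_i\Big( 1-\frac{1}{m_i}\Big) \deg M_i\ge 2\ell -(\ell -\ell')=\ell +\ell'
\]
This contradiction shows that $\ell =0$. So every $x_{ij}$ lies in $L$, and $D$ vanishes on $B$.

Now assume that (\ref{inequality}) fails. Then at most three of the $m_i$ exceed $1$, and we renumber so that $m_i=1$ for $i\ge 3$. The relations can be rewritten as $M_i=\alpha_iM_0+\alpha_i'M_1$ for $2\le i\le r$, where $\alpha_i,\alpha_i'\in\C^*$. For each $i$, select a variable $x_i$ which occurs in $M_i$ with exponent $m_i$. Let $g$ be the product of the remaining variables, and let $\Lambda$ be the ring of Laurent polynomials in them. In $B_g$, the relations with $i\ge 3$ eliminate $x_3,\hdots ,x_r$. Thus
\[
B_g=\Lambda [x_0,x_1,x_2]/(u_0x_0^{m_0}+u_1x_1^{m_1}+u_2x_2^{m_2})
\]
where each $u_i$ is a monomial of $\Lambda$ times a nonzero constant. If one of $m_0,m_1,m_2$ equals $1$, then $B_g=\Lambda^{[2]}$, and $B$ is not rigid by {\it Lemma\,\ref{LND}(a)}. So assume that all three are at least $2$. Since $\sum_{i\le 2}1/m_i>1$, {\it Theorem\,\ref{classical}(b)} gives
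\[
S:=\C[y_0,y_1,y_2]/(y_0^{m_0}+y_1^{m_1}+y_2^{m_2})=\Oo (V)^{\Gamma_0}
\]
where $\dim V=2$, $\Gamma_0\subset\SL (V)$ is finite, and the $y_i$ are homogeneous.

As in the Third Criterion of \cite{DFN}, we adjoin roots and absorb the units by rescaling. Let $\Lambda'$ be obtained from $\Lambda$ by adjoining a root of order $m_0m_1m_2$ of each variable. The Galois group $H$ acts freely on the torus $Z=\Spec\Lambda'$. Choose $\rho_i\in\Lambda'$ with $\rho_i^{m_i}=u_i$, and set $y_i=\rho_ix_i$. Then:
\[
\Lambda'\otimes_{\Lambda}B_g=\Lambda'\otimes_{\C}S\quad {\rm and}\quad B_g=(\Lambda'\otimes_{\C}S)^H
\]
The group $H$ multiplies each $y_i$ by roots of unity, so it acts on $S$ by graded automorphisms. Let $\pi :V\to\Spec S$ be the quotient map, and define:
\[
\Gamma =\{\, (\sigma ,\gamma )\in H\times\GL (V)\mid\sigma\pi =\pi\gamma\,\}
\]
The projection $\Gamma\to H$ has kernel $\Gamma_0$, and it is surjective by {\it Lemma\,\ref{lift}}. So $\Gamma$ is finite and $\Spec B_g=(Z\times V)/\Gamma$. Since $H$ acts freely on $Z$ and $\Gamma_0$ acts freely on $V^0=V\setminus\{ 0\}$, the group $\Gamma$ acts freely on $Z\times V^0$. Therefore, $\Spec B$ satisfies condition $\mathcal{Q}$ with $d=2$, and $\ML (B^{[3]})\ne B$ by {\it Theorem\,\ref{Second-Criterion}(a)}.
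\end{proof}

\begin{corollary}\label{Pham-Brieskorn} Let $a,b,c$ be positive integers. The ring $B_{a,b,c}$ is stably rigid if and only if $\frac1a+\frac1b+\frac1c\le 1$. In all other cases, $\Spec B_{a,b,c}^{[3]}$ is flexible.
\end{corollary}

\begin{proof} The first assertion is a case of {\it Theorem\,\ref{trinomial}}. If some exponent is $1$, then $B_{a,b,c}=\C^{[2]}$. In the remaining cases, apply {\it Theorem\,\ref{classical}(b)} and {\it Theorem\,\ref{quotients}}.
\end{proof}

\begin{example} For $l\ge 1$, the ring $\C[x,y,z_1,\hdots ,z_l]/(x^2+y^3+z_1^5\cdots z_l^5)$ is a UFD of dimension $l+1$, and it is rigid by \cite{Arzhantsev1}. By {\it Theorem\,\ref{trinomial}}, it is not stably rigid. It becomes stably rigid when every exponent $5$ is replaced by $7$.
\end{example}


\section{An Example over the Rational Numbers}\label{example}

For $x^2+y^3+z^5$, the vectors $\xi_i$ and the function $h$ can be written down directly, and the resulting derivation has rational coefficients.

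\begin{theorem} Let $k$ be a field of characteristic zero, and define:
\[
A=k[x,y,z]/(x^2+y^3+z^5)\,\, ,\quad B=A[t_0,t_1,t_2]\,\, ,\quad e=30\,t_0x+20\,t_1y+12\,t_2z
\]
For $N\gg 0$, there is a locally nilpotent $k$-derivation $D$ of $B$ such that $De=0$ and:
\begin{align*}
Dx&=e^N(5z^4t_1-3y^2t_2)\\
Dy&=e^N(2xt_2-5z^4t_0)\\
Dz&=e^N(3y^2t_0-2xt_1)
\end{align*}
In particular, $A$ is not stably rigid.
\end{theorem}

\begin{proof} By extension of scalars, it suffices to treat $k=\Q$. Let $V=\C^2$, and let $\Gamma\subset\SL_2(\C)$ be the stabilizer of the form $v_1v_2(v_1^{10}+11v_1^5v_2^5-v_2^{10})$. This is the binary icosahedral group, and it is stable under all automorphisms of the field $\C$. By \cite{Klein}, $\Oo (V)^{\Gamma}$ is generated by forms $F_{12},F_{20},F_{30}$ of the indicated degrees, with rational coefficients, such that $F_{30}^2+F_{20}^3+cF_{12}^5=0$ for $c=-1728$. Setting
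\[
x=c^{12}F_{30}\,\, ,\quad y=c^8F_{20}\,\, ,\quad z=c^5F_{12}
\]
identifies $A$ with $\Q[v_1,v_2]\cap\Oo (V)^{\Gamma}$.

Let $\xi_0,\xi_1,\xi_2$ be the vectors $(\partial g/\partial v_2,-\partial g/\partial v_1)$ for $g=x,y,z$, respectively. They are equivariant because $\Gamma\subset\SL_2(\C)$. They span $V$ away from the origin, where the map $(x,y,z):V\to\A^3$ is unramified. Define:
\[
h=w_1v_2-w_2v_1\,\, ,\quad R=\C[v_1,v_2,w_1,w_2]_h\,\, ,\quad \delta =w_1\frac{\partial}{\partial v_1}+w_2\frac{\partial}{\partial v_2}
\]
Then $h$ is $\Gamma$-invariant, $\delta h=0$, and $h$ vanishes when $v_1=v_2=0$. So {\it Theorem\,\ref{First-Criterion}} applies. By Euler's identity, the substitution $w=\sum_it_i\xi_i$ turns $h$ into $e$. Hence:
\[
R'=\C[v_1,v_2,t_0,t_1,t_2]_e\quad {\rm and}\quad (R')^{\Gamma}=\C\otimes_{\Q}B_e
\]
In the proof of {\it Theorem\,\ref{First-Criterion}}, the $c_i$ can be chosen with rational coefficients. They remain rational after the averaging (\ref{average}), since $\Gamma$ is stable under the automorphisms of $\C$. So $\delta'$ preserves $\Q[v_1,v_2,t_0,t_1,t_2]_e$, and therefore also its intersection $B_e$ with $(R')^{\Gamma}$.

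Let $J$ denote the Jacobian determinant with respect to $(v_1,v_2)$. For $a\in A$ we have:
\[
\delta'a=t_0J(a,x)+t_1J(a,y)+t_2J(a,z)
\]
Now $J(y,z)$ is a nonzero invariant of degree $30$, so it equals $2\theta x$ for some $\theta\in\Q^*$. The relation $2x\,dx+3y^2dy+5z^4dz=0$ then gives $J(z,x)=3\theta y^2$ and $J(x,y)=5\theta z^4$. By {\it Lemma\,\ref{LND}(a)}, which holds over any field of characteristic zero, $D=\theta^{-1}e^N\delta'$ has the stated properties for $N\gg 0$.
\end{proof}


\end{document}
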